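\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{defn}{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\ca{\mathcal{A}}
\def\ch{\mathcal{H}}
\def\ck{\mathcal{K}}
\def\cm{\mathcal{M}}
\def\eps{\varepsilon}
\def\abs#1{\lvert #1\rvert}
\def\norm#1{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minkowski measurability of planar self-similar sets]
{Lapidus' conjecture on Minkowski measurability of planar self-similar sets for almost all rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapidus conjectured that a self-similar fractal which satisfies the open set
condition is Minkowski measurable if and only if it is non-lattice.
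We prove this in the plane for almost all rotation angles of the similarities.
The exceptional null set depends only on the number of maps. Contraction ratios
and translations are arbitrary, and nothing is assumed about the shape of the
open set or the way in which the pieces meet.

More generally, a planar lattice self-similar set of dimension less than two is
not Minkowski measurable if its rotations satisfy a Diophantine condition and it
contains no segment of the boundary of its convex hull. The proof combines a
bound for the number of local neighbourhoods with a sign obstruction
for the derivatives of the area of parallel sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Under the open set condition, the $\eps$-neighbourhood of a self-similar set
$F\subset\R^d$ of dimension $D$ has volume of order $\eps^{d-D}$.
The set is called \emph{Minkowski measurable} if the quotient of these two
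quantities has a positive and finite limit. On the line this property governs the
second term in the eigenvalue asymptotics of open sets with boundary $F$, see
Lapidus and Pomerance \cite{LP}. By renewal theory the quotient converges if
the logarithms of the contraction ratios generate a dense subgroup of $\R$, see
Gatzouras \cite{Ga}. In the remaining \emph{lattice} case it is asymptotic to a
periodic function of $\log\eps$, and renewal theory does not tell whether this
function is constant. Lapidus \cite[Conjecture~3]{La} conjectured that it is not,
see also \cite[Section~5.2]{Ga}. Because of examples such as cubes, the conjecture
is usually stated for non-integer $D$.

For $d=1$ the conjecture was proved by Kombrink and Winter \cite{KW}, after work
of Lapidus \cite{La}, Falconer \cite{Fa95}, and Lapidus and van Frankenhuijsen
\cite{LvF}. For $d\ge2$ the published results need explicit knowledge of the
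parallel volume. Lapidus, Pearse and Winter \cite{LPW} and Kombrink, Pearse and
Winter \cite{KPW} assume that its part inside a generator is polynomial,
respectively piecewise polynomial. Freiberg and Lippold \cite{FL25,FL26} treat
certain Cantor dusts and $n$-flake dusts in the plane by direct computation.

We prove the following. \emph{For every $N\ge2$ there is a null set
$Z_N\subset\T^N$ such that, if $(\omega_1,\dots,\omega_N)\notin Z_N$, the
attractor of any system
\[ S_i(z)=\rho_i\omega_i z+b_i,\qquad 0<\rho_i<1,\quad b_i\in\C,\quad 1\le i\le N, \]
with the open set condition and $D<2$ is Minkowski measurable if and only if the
system is non-lattice.} Here $\T$ is the unit circle. The order of the quantifiers
matters: ratios and translations may be tuned to the angles, so as to make the
pieces touch or cross.

In Section~\ref{sec:sss} we introduce \emph{straight sides}, which are segments of
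$F$ on a supporting line. If there are none, then only a small part of $F$ can be
touched by a disc from outside. Section~\ref{sec:corners} deals with the area of a
union of equal discs. Its derivatives are expressed by non-negative sums
$M_1,M_3,M_5$ over the corners of the union.

In Section~\ref{sec:conn} we show that a Minkowski measurable lattice set without
straight sides is connected in a quantitative sense. Otherwise a narrow passage
would produce a singularity of the area which cannot cancel. This use of
concavity, for which see Stach\'o \cite{St}, is a planar version of an argument
in \cite{KW}. Singularities of the second derivative are also used in \cite{FL26}.

Sections~\ref{sec:slide} to \ref{sec:growth} show that such a set has
subexponentially many different neighbourhoods along a sequence of scales.
Neighbourhoods are described by the neighbour maps of Bandt and Graf \cite{BG}.
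If there were exponentially many, then tiny displacements could be added up to a
continuous motion of some pieces against the others. Accumulating displacements is
an idea known from Erd\H os and Komornik \cite{EK} and from Fraser, Henderson,
Olson and Robinson \cite{FHOR}. The motion forces a straight side, in analogy with
the earthquakes of tilings studied by Kenyon \cite{Ke}. To add up displacements
we have to control their sizes, although the relative rotations of neighbouring
pieces may form a dense set and the other parameters may be Liouville numbers.
This is achieved in Section~\ref{sec:forms} by eliminating ratios and
translations, which leaves a Diophantine condition on the rotations alone.

In Section~\ref{sec:osc} we deduce that Minkowski measurability would imply
\[ M_3\approx(D-1)M_1\qquad\text{and}\qquad M_5\approx\bigl(\tfrac D3-1\bigr)M_3, \]
which is impossible for positive quantities. This gives the general result,
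Theorem~\ref{thm:main}. Its hypotheses are verified for almost all rotations in
Section~\ref{sec:typical}, and Section~\ref{sec:examples} contains examples.

We do not prove the planar conjecture in full. Sets with a straight side, and
a null set of rotations, are not covered by Theorem~\ref{thm:main}.

\section{Self-similar sets}\label{sec:sss}

We identify the plane with $\C$. We write $x\cdot y$ for the scalar product,
$B(x,r)$ for closed discs and $\abs A$ for area. For a closed set $K$ let $d_K$ be
its distance function and
\[ U_K(u)=\abs{\{x\mid d_K(x)^2\le u\}}. \]
Closed sets \emph{converge} if their distance functions converge locally uniformly.
Every sequence has a convergent subsequence, if the empty set is admitted as a
limit. The letters $c,C$ denote positive constants which depend only on the system
and may change from line to line.

Let $S_1,\dots,S_N$, $N\ge2$, be maps of the form $\rho_i\omega_iz+b_i$ or
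$\rho_i\omega_i\bar z+b_i$, where $0<\rho_i<1$ and $\omega_i\in\T$. We call the
$\omega_i$ the \emph{rotations}. Let $F=\bigcup_iS_iF$ be the attractor and let
$\sum_i\rho_i^D=1$. We always assume the \emph{open set condition}: there is a
non-empty bounded open set $O$ such that the sets $S_iO$ are disjoint subsets of
$O$. By Schief \cite{Sc} we may and do assume $O\cap F\ne\emptyset$.
By Hutchinson \cite{Hu} we have $F\subset\overline O$, $\ch^D(F)<\infty$, and
$\ch^D(F\cap B(x,r))\ge cr^D$ for $x\in F$ and $r\le1$.

\begin{defn}
The set $F$ is \emph{Minkowski measurable} if $u^{D/2-1}U_F(u)$ has a limit
$\cm\in(0,\infty)$ as $u\to0$. The system is \emph{lattice} if $\rho_i=\rho^{k_i}$
for some $\rho\in(0,1)$ and positive integers $k_i$ with greatest common divisor
$1$. A \emph{straight side} of $F$ is a non-degenerate segment in $F\cap L$, where
the line $L$ bounds a closed half-plane containing $F$.
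\end{defn}

Except in Theorem~\ref{thm:typical}, the system is lattice. Put $k=\max k_i$.
For a word $w=i_1\dots i_m$ of length $\abs w=m$ let $S_w=S_{i_1}\cdots S_{i_m}$,
and let $\rho_w=\rho^{\nu(w)}$ be its ratio. Let $W_n$ be the set of words with
$\nu(w)\ge n$ which have no proper prefix with this property. For $n\le0$ it
consists of the empty word. We have $\sum_{w\in W_n}\rho_w^D=1$, the sets $S_wO$
with $w\in W_n$ are disjoint, and
\begin{equation}\label{eq:local}
 F\cap S_wO=S_w(F\cap O).
\end{equation}

Fix discs $B=B(0,R)$ and $B^*=B(0,3R+1)$. Here $R$ is so large that $B$ contains the
$10\rho^{-k}$-neighbourhood of $F$, and $S_iB\subset B$, $S_iB^*\subset3B$ for all
$i$. Fix a word $w_0$ with $S_{w_0}B^*\subset O$.

Let $\ck$ be the class of sets $\bigcup_g gF$, where $g$ runs through a family of
similarities with ratios in $[\rho^k,1]$ and pairwise disjoint sets $gO$. A unit
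disc meets a bounded number of these sets $gF$. Hence $\ck$ is closed under limits.
It is also closed under isometries and, by subdividing the copies of $F$, under
magnifications.

A point $p\in K$ is \emph{exposed} if it is a nearest point in $K$ of some
$x\notin K$. Let $E(K)$ be the set of those $p$ for which one can take
$\abs{x-p}=1$. If $p,p'$ are nearest points of $x,x'$, then expanding
$\abs{x-p}\le\abs{x-p'}$ and $\abs{x'-p'}\le\abs{x'-p}$ gives
\begin{align}
 (x-x')\cdot(p-p')&\ge0,\label{eq:mono}\\
 \abs{(x-p)\cdot(p-p')}&\le(\abs{x-x'}+\abs{p-p'})\,\abs{p-p'}.\label{eq:tang}
\end{align}
So if the pairs $(x,p)$ vary in a set whose diameter is small compared with
$\abs{x-p}$, then the points $p$ lie on the graph of a $1$-Lipschitz function.

\begin{lem}\label{lem:exposed}
Suppose that $F$ has no straight side. There is $\alpha\in(0,1)$ such that the
following holds for all $K\in\ck$.
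\begin{enumerate}[(a)]
\item The exposed points of $K$ form an $\ch^1$-null set.
\item For $0<\lambda\le1$, the part of $E(K)$ in a unit square can be covered by
$C\lambda^{\alpha-1}$ discs of radius $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The exposed points form a countable union of compact subsets of Lipschitz
graphs. Suppose that one of these has positive length. At a density point $p$ where
the graph is differentiable, its magnifications converge to a line $L$. Along a
subsequence the magnifications of $K$ converge to some $K'\in\ck$ containing $L$.
The empty disc at $p$ becomes an open half-plane which misses $K'$ and is bounded
by $L$. By Baire's theorem one of the copies of $F$ in $K'$ contains a segment of
$L$. This is a straight side.

(b) The set in question splits into boundedly many parts, each lying on a
$1$-Lipschitz graph. Project one part to the base line of its graph. We claim that
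every interval of length $\lambda\le1$ contains an interval of length $c\lambda$
which misses the projection. If no such $c$ existed, then magnifying by $1/\lambda$
and passing to a limit would give a set in $\ck$ whose exposed points project onto
an interval. This contradicts (a). Iterating the claim gives the bound.
\end{proof}

We put $K_n=\rho^{-n}F$. The next lemma is standard renewal theory, compare
\cite{Ga}.

\begin{lem}\label{lem:rate}
If $F$ is Minkowski measurable, then for some $\gamma>0$
\[ \rho^{nD}U_{K_n}(u)=\cm u^{1-D/2}+O(e^{-\gamma n})
   \qquad\text{uniformly for } u\in[1,4]. \]
\end{lem}

\begin{proof}
The set $K_n$ is the union of the sets $\rho^{-n}S_iF$, which are congruent to
$K_{n-k_i}$. A point within distance $2$ of two of them is within distance $2$ of a
set $\rho^{-n}S_wF$, where $w=iw'\in W_n$ and $S_wB$ meets $S_jF$ for some $j\ne i$.
Then $w'$ does not contain $w_0$ as a subword, since otherwise $S_wB\subset S_iO$.
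The sum of $\rho_w^D$ over such words decays exponentially in $n$, as one sees by
choosing letters independently with probabilities $\rho_i^D$. So for
$a_n=\rho^{nD}U_{K_n}(u)$ the differences $a_n-\sum_i\rho_i^Da_{n-k_i}$ are
exponentially small, uniformly in $u$. Therefore
\[ \sum_{n\ge0}a_nz^n=\frac{H_u(z)}{1-\sum_i\rho_i^Dz^{k_i}}, \]
where the functions $H_u$ are holomorphic and uniformly bounded in a disc of radius
larger than $1$. The only zero of the denominator in the closed unit disc is the
simple zero $z=1$. Thus $a_n$ converges exponentially fast, and the hypothesis
identifies the limit.
\end{proof}

\section{Corners of parallel sets}\label{sec:corners}

Let $P$ be a finite set. The \emph{value} of a point $x$ is $d_P(x)^2$, and
$\Delta(x)$ is the convex hull of its nearest points in $P$. We call $x$ a
\emph{corner} if it has at least two nearest points and a \emph{vertex} if it has at
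least three. The polygons $\Delta(x)$ of the vertices are the cells of the Delaunay
tessellation, so their interiors are disjoint. If $p\ne q$ are nearest points of $x$
with midpoint $z$, then
\[ t=\abs{p-z}/\abs{x-z}\in(0,\infty] \]
is a \emph{sharpness} of $x$. For all but finitely many $u>0$, every corner of value
$u$ has exactly two nearest points and finite sharpness. For these $u$ let
$M_j(u)=\sum t^j$, summed over the corners of value $u$.

\begin{lem}\label{lem:moments}
\begin{enumerate}[(a)]
\item The function $U_P$ is concave and continuously differentiable, and with
finitely many exceptions
\begin{equation}\label{eq:ode}
 U_P''(u)=-\frac{M_1(u)}{2u},\qquad
 M_j'(u)=-\frac{j}{2u}\bigl(M_j(u)+M_{j+2}(u)\bigr).
\end{equation}
\item Let $T\ge1$, and let $I\subset[1,4]$ be an interval such that every sharpness
of a corner with value in $I$ is at most $T$. Then the absolute values of the jumps
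of $M_1,M_3,M_5$ in $I$ have sum at most $CT^7\sum\abs{\Delta(x)}$, where $x$ runs
through the vertices with value in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The boundary of $\{d_P^2\le u\}$ consists of circular arcs. Their total angle is
continuous in $u$ and equals $2U_P'(u)$. A corner with $\abs{p-q}=2a$ has
$t=a/\sqrt{u-a^2}$, so that $dt/du=-t(1+t^2)/2u$. It is an end point of two arcs, and
each of them recedes with angular speed $\frac d{du}\arccos(a/\sqrt u)=t/2u$.

(b) Since no sharpness is infinite, jumps come from vertices only. Let the nearest
points of a vertex $x$ divide their circle into arcs of angles $2\alpha_i$. An arc
with $\alpha_i<\pi/2$ corresponds to a corner of sharpness $\tan\alpha_i$ which
disappears at $x$ as $u$ increases. An arc with $\alpha_i>\pi/2$ corresponds to a
corner of sharpness $-\tan\alpha_i$ which appears. So for odd $j$ the vertex
contributes the jump $-\sum_i\tan^j\alpha_i$.

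Triangulate $\Delta(x)$. The two terms belonging to a diagonal cancel, so it
suffices to consider a triangle, whose angles are then
$\alpha_1,\alpha_2,\alpha_3$. Let $e_1,e_2,e_3$ be the elementary symmetric functions
of their tangents. Then $e_1=e_3$. The triangle has area $2u\prod\sin\alpha_i$, and
$\abs{\tan\alpha_i}\le T$. Hence $\abs{e_3}$ is at most $CT^3$ times the area. When
an odd power sum is written in terms of $e_1,e_2,e_3$, every monomial contains $e_1$
or $e_3$. Thus $\abs{\sum_i\tan^j\alpha_i}\le CT^4\abs{e_3}$ for $j=1,3,5$.
\end{proof}

A vertex $x$ is \emph{$\lambda$-thick} if $\Delta(x)$ contains a disc of radius
$\lambda$, and \emph{$\lambda$-thin} otherwise.

\begin{lem}\label{lem:thin}
Suppose that $F$ has no straight side, and put $\beta=\alpha/14$. Let $K\in\ck$ and
$0<\lambda\le1$, and let $E(P)$ lie in the $\lambda$-neighbourhood of $E(K)$. Then
the polygons of the $\lambda$-thin vertices in a unit square with values in $[1,4]$
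have total area at most $C\lambda^\beta$.
\end{lem}

\begin{proof}
We estimate the area of their union. Put $\eta=\lambda^\beta$. The polygons of
diameter less than $\eta$ lie within $2\eta$ of $E(K)$, so they contribute at most
$C\eta$ by Lemma~\ref{lem:exposed}. Each of the others has width at most $3\lambda$,
and hence lies within $6\lambda$ of a longest chord $[p,q]$. Choose one such chord
for each vertex $x$. Divide the triples $(x,p,q)$ into $C\eta^{-12}$ classes of
diameter at most $c\eta^2$, with $c$ small.

Fix a class and a triple $(x_0,p_0,q_0)$ in it, and let $e$ be a unit vector
orthogonal to $p_0-q_0$. The unit vectors orthogonal to $x_0-p_0$ or to $x_0-q_0$
have an $e$-component of modulus at least $\eta/4$. So \eqref{eq:tang} implies
\begin{equation}\label{eq:transv}
 \abs{e\cdot(p-p')}\ge\tfrac\eta8\abs{p-p'},\qquad
 \abs{e\cdot(q-q')}\ge\tfrac\eta8\abs{q-q'}
\end{equation}
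for any two triples in the class. By \eqref{eq:mono}, applied to $p,q'$ and to
$q,p'$, the component of $x-x'$ orthogonal to $e$ is at most $2c\eta\abs{x-x'}$.
Now \eqref{eq:mono} and \eqref{eq:transv} show that $e\cdot p$ and $e\cdot q$ are
both non-decreasing when the class is ordered by $e\cdot x$.

By Lemma~\ref{lem:exposed}, each of these two numbers visits at most
$C\lambda^{\alpha-1}$ intervals of the grid $\lambda\Z$. By monotonicity at most
$C\lambda^{\alpha-1}$ pairs of intervals occur. By \eqref{eq:transv} the polygons
belonging to one pair lie in a set of area $C\lambda/\eta$. The total is at most
$C\eta^{-13}\lambda^\alpha=C\lambda^\beta$.
\end{proof}

Part (b) of the next lemma is a stable form of the fact that planar distance
functions have few critical values, see Fu \cite{Fu} and Rataj and Zaj\'\i\v cek
\cite{RZ}.

\begin{lem}\label{lem:special}
Let $G$ be a disc of radius at most $R$. Consider a family of finite sets whose
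squared distance functions differ by at most $\delta$ on $G$, and consider all
corners in $G$, of all these sets, with values in $[1,4]$.
\begin{enumerate}[(a)]
\item For $0<\lambda\le1$, the values of the $\lambda$-thick vertices lie in
$C\lambda^{-2}$ intervals of length $C\delta/\lambda$.
\item For $1\le T\le\delta^{-1/2}$, the values of the corners with a sharpness at
least $T$ lie in $CT^{3/2}$ intervals of length $CT^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x,x'$ be corners of $P,P'$ with values $u,u'$. For $y\in\Delta(x)$ we have
\begin{equation}\label{eq:semi}
 u'\le u+2(x-y)\cdot(x'-x)+\abs{x'-x}^2+\delta,
\end{equation}
because this holds for the nearest points of $x$ and is affine in $y$. Adding the
same inequality for $y'\in\Delta(x')$ gives
\begin{equation}\label{eq:almostmono}
 (y'-y)\cdot(x'-x)\ge-\delta.
\end{equation}

(a) The polygon of a thick vertex contains a disc of radius $\lambda/2$ centred on
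the grid of mesh $\lambda/2$. There are $C\lambda^{-2}$ possible discs. If
$\Delta(x)$ and $\Delta(x')$ contain the same one, then \eqref{eq:almostmono} gives
$\abs{x-x'}\le\delta/\lambda$, and so $\abs{u-u'}\le C\delta/\lambda$.

(b) Let $z,z'$ be the midpoints of the pairs $p,q$ and $p',q'$ of sharpness at least
$T$. Then $\abs{x-z},\abs{x'-z'}\le2/T$ and $\abs{p-z}\ge1/2$. Taking $y\in\{p,q\}$
and $y'=z'$ in \eqref{eq:almostmono} we get
\[ \abs{(p-z)\cdot(x'-x)}\le\abs{x'-x}^2+4\abs{x'-x}/T+\delta. \]
So inside a square of side $T^{-1/2}$ these corners lie in a strip of width $C/T$.
Altogether they are covered by $CT^{3/2}$ squares of side $1/T$. In each of these
the values differ by at most $CT^{-2}$, by \eqref{eq:semi} with $y=z$.
\end{proof}

\section{Connectedness}\label{sec:conn}

\begin{defn}
We call $F$ \emph{linearly connected in $O$} if there is $\Lambda\ge1$ such that
any $p,q\in F$ with $B(p,\Lambda\abs{p-q})\subset O$ lie in a continuum contained in
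$F\cap B(p,\Lambda\abs{p-q})$.
\end{defn}

\begin{thm}\label{thm:conn}
If $F$ is Minkowski measurable and has no straight side, then it is linearly
connected in $O$.
\end{thm}

\begin{proof}
Suppose that the condition fails for every $\Lambda=n$, and let $G_n\subset O$ be
the disc in which it fails. Split $F\cap G_n$ into disjoint compact sets $P_n,Q_n$
which separate the two points. Choose $(p,q)\in P_n\times Q_n$ maximising
$\dist(p,\partial G_n)/\abs{p-q}$. The maximum $R_n$ is at least $n$. Let $f_n$ be a
similarity with $f_n(p)=-1$ and $f_n(q)=1$. Then $f_nG_n\supset B(-1,2R_n)$, and
\[ \abs{p'-q'}\ge2-\abs{p'+1}/R_n\qquad(p'\in f_nP_n,\ q'\in f_nQ_n). \]
Along a subsequence $f_nP_n\to P$ and $f_nQ_n\to Q$, where $P\cup Q\in\ck$,
$-1\in P$, $1\in Q$ and $\dist(P,Q)=2$.

Let $h=\max(d_P,d_Q)\ge1$. A point with $h=1$ has unique nearest points in $P$ and
in $Q$ and is their midpoint. These two points are exposed in $P\cup Q$ and depend
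continuously on it. By Lemma~\ref{lem:exposed}(a), the closed set $\{h=1\}$ therefore
contains no non-degenerate continuum. So $0$ has arbitrarily small open
neighbourhoods $Z$ with $h>1$ on $\partial Z$.

Fix a small such $Z\subset B(0,1/5)$ and then a large $n$. Put $P'=f_nP_n$,
$Q'=f_nQ_n$ and $h'=\max(d_{P'},d_{Q'})$. Then $B(0,3)\subset f_nG_n$, the nearest
points in $P'$ and $Q'$ of points of $\overline Z$ are at distance less than $1/5$
from $-1$ and $1$ respectively, and
\[ 0<a:=\min_{\overline Z}h'<b:=\min_{\partial Z}h'<2. \]

Replace $f_nF$ by a sufficiently dense finite subset, and let $P'',Q'',h''$ be the
corresponding objects. Then $h''\ge h'$, and $\min_{\overline Z}h''$ is as close to
$a$ as we wish. For $\min_{\overline Z}h''<r<b$ let $x$ be a highest point of the
compact set $Z\cap\{h''\le r\}$. Let $p\in P''$ and $q\in Q''$ be nearest to $x$. If
$\abs{x-q}<r$, then $x$ could be moved upwards inside $B(p,r)$, since $x-p$ is not
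vertical. Hence $\abs{x-q}=r$, and likewise $\abs{x-p}=r$. So $x$ is a corner of
value $r^2$. On the segment from $x$ to $(p+q)/2$ we have $h'\le r<b$, so this
segment stays in $Z$. Hence $\abs{p-q}\ge2a$, and the sharpness is at least
$a/\sqrt{r^2-a^2}$.

Let $\lambda$ be the ratio of $f_n$, and let $N_m$ be the number of words with
$\nu(w)=m$. By \eqref{eq:local}, there are $N_m$ disjoint discs in which
$\lambda K_m$ is congruent to $f_nF\cap B(0,3)$. Apply \eqref{eq:ode} to finite
subsets of $\lambda K_m$ and pass to the limit. In the sense of distributions,
\[ -2u\,U_{\lambda K_m}''(u)\ge\frac{N_m\,a}{\sqrt{u-a^2}}\qquad\text{on }(a^2,b^2). \]
Since $\sum_{w\in W_m}\rho_w^D=1$, we have $N_m\ge\rho^{-mD}/k$ for infinitely many
$m$. But $\rho^{mD}U_{\lambda K_m}(u)$ converges locally uniformly to
$\cm\lambda^Du^{1-D/2}$, whose second derivative is bounded near $a^2$. This is a
contradiction.
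\end{proof}

\section{Sliding}\label{sec:slide}

\begin{defn}
A \emph{sliding family} is a finite family of at least two non-empty sets
$X_v\in\ck$, indexed by distinct velocities $v\in\C$, such that for some
$\Lambda,c_0>0$ the following holds.
\begin{enumerate}[(S1)]
\item For every $s\in\R$, any two points $p,q$ of $X(s)=\bigcup_v(X_v+sv)$ lie in a
continuum contained in $X(s)\cap B(p,\Lambda\abs{p-q})$.
\item For $y\in X_v$ and $\delta>0$ there is $x\in X_v\cap B(y,\delta)$ such that
$\dist(x+sv,X_{v'}+sv')\ge c_0\delta$ for all $s\in\R$ and all $v'\ne v$.
\end{enumerate}
\end{defn}

These conditions, with the same constants, are preserved if every $X_v$ is replaced
by $\lambda(X_v+s_0v-x_0)$ with $\lambda\ge1$, and if a common vector is subtracted
from all velocities. They also pass to limits, after deleting empty members.

\begin{thm}\label{thm:slide}
If $F$ has no straight side, then there is no sliding family.
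\end{thm}

\begin{proof}
Suppose that there is one, and take one with the least number of members. Call
$(x,s)$ a \emph{contact} if $x$ lies in at least two of the sets $X_v+sv$. Then $x$
lies in all of them, since otherwise magnifying at $(x,s)$ would give a smaller
family. A continuum in $X(s)$ which meets two of these closed sets contains a
contact. In particular contacts exist.

Let $(x_0,s_0)$ be a contact. By (S1), for every $s$ there is a contact $(x,s)$ with
$\abs{x-x_0}$ at most a fixed multiple of $\abs{s-s_0}$. Taking small steps and using
the Arzel\`a--Ascoli theorem, we obtain a continuous path of contacts $(x(s),s)$
through $(x_0,s_0)$. Put $p_v(s)=x(s)-sv\in X_v$. For $v'\ne v$ let $\pi$ be the
orthogonal projection along $v-v'$. By (S2), $\pi X_v\cap\pi X_{v'}$ contains no
interval. So the continuous function $\pi p_v=\pi p_{v'}$ is constant. Since
$p_v-p_{v'}=s(v'-v)$, some $p_v$ is not constant. It traces a segment in $X_v$ which
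is parallel to every $v-v'$. We may therefore assume that all velocities are
horizontal. A horizontal line which meets two members carries a contact at some
time, so we have shown:
\begin{itemize}
\item[($*$)] If a horizontal line meets two members, then some member contains a
segment of this line.
\end{itemize}

Assume that $0$ is one of the velocities. By (S2), some open horizontal strip meets
$X_0$ and no other member. Enlarge it to a maximal such strip or half-plane. After a
reflection we may assume that it has an upper boundary line $L$. Some $X_v$ with
$v\ne0$ has points $z_n$ on or above $L$ with $\dist(z_n,L)\to0$. A continuum in
$X(0)$ which joins a point of the strip to $z_1$ shows that $X_0$ has a point $z$ on
$L$. Choose $s_n$ with $z_n+s_nv\to z$, and replace the family by a limit of the
families $(X_{v'}+s_nv')_{v'}$. This is again a smallest sliding family. Now $L$
meets $X_0$ and $X_v$, and the strip below $L$ still meets only $X_0$.

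For $v'\ne0$ the points of $X_{v'}\cap L$ are exposed, so they form a null set by
Lemma~\ref{lem:exposed}. By ($*$), $X_0$ contains a segment of $L$. Choose an interior
point $x$ of this segment which belongs to no other member. By (S2), applied at
$z\in X_v$, there are horizontal lines arbitrarily close to $L$ which meet $X_v$ but
not $X_0$. They must lie above $L$. If $X_0$ had a point above $L$ very close to $x$,
then the continuum joining it to $x$ would lie in $X_0$ and cross one of these lines.
So $X_0$ has no points above $L$ near $x$. Thus it has a segment of exposed points,
contrary to Lemma~\ref{lem:exposed}.
\end{proof}

\section{Small linear forms}\label{sec:forms}

A \emph{monomial of size $m$} is a product $\omega_1^{j_1}\cdots\omega_N^{j_N}$ with
integers $\abs{j_i}\le e^m$.

\begin{defn}\label{def:dioph}
The rotations are \emph{Diophantine} if there is $C$ such that for all $m\ge2$ every
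linear combination of at most $m$ monomials of size $m$, with integer coefficients
of modulus at most $e^m$, is zero or has modulus at least $\exp(-m^C)$.
\end{defn}

A \emph{form of size $\ell$} is a number
$\sum_{i=1}^N(f_ib_i+f_{N+i}\bar b_i)$. Here the $f_i$ are integer polynomials in
$\rho,\omega_1^{\pm1},\dots,\omega_N^{\pm1},\xi^{\pm1}$, of degree at most $\ell$ in
each variable and with coefficients of modulus at most $e^\ell$, and $\xi$ is a
monomial of size $\ell$ which may depend on the form. The \emph{order} of a number
$z\ne0$ is $-\log\abs z$.

Since $\rho$ and the $b_i$ are arbitrary, there is no upper bound for the orders of
forms. However, only boundedly many magnitudes occur.

\begin{lem}\label{lem:forms}
Let the rotations be Diophantine. For every $\ell\ge2$, those orders of non-zero
forms of size $\ell$ which exceed $\ell^C$ lie in at most $C$ intervals of the shape
$[y,\ell^Cy]$.
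\end{lem}

\begin{proof}
Consider all minors of matrices whose rows are coefficient vectors
$(f_1,\dots,f_{2N})$ of forms of size $\ell$. We regard them as complex polynomials
of degree $O(\ell)$ in a variable which takes the place of $\rho$. The coefficients
of two minors are integer Laurent polynomials in at most $5N$ monomials of size
$\ell$. Insert these coefficients into an integer polynomial whose degree, and the
logarithm of the sum of the moduli of whose coefficients, are bounded by a power of
$\ell$. The result is a Laurent polynomial with at most $\ell^C$ terms. By
Definition~\ref{def:dioph} it is zero or has order $O(\ell^C)$.

In particular, leading coefficients of non-zero minors have order $O(\ell^C)$, and
their roots have modulus at most $\exp(\ell^C)$. Let $f$ be a product of two non-zero
minors. Let $a$ be its leading coefficient, let $z_1,\dots,z_r$ be its distinct
roots, with multiplicities $m_i$, and let $s_j=\sum_im_iz_i^j$. By Newton's
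identities the preceding remark applies to the non-zero number
\[ a^{r(r-1)}\det(s_{i+j})_{0\le i,j<r}
   =a^{r(r-1)}\prod_im_i\prod_{i<j}(z_i-z_j)^2. \]
Hence any two distinct roots of non-zero minors are at least $\exp(-\ell^C)$ apart.
At most one root $z$ is closer to $\rho$ than half this bound. Let $x$ be the order
of $\rho-z$ if there is such a root $z\ne\rho$, and let $x=0$ otherwise. Factorising,
we see that every non-zero value of a minor at $\rho$ has order $jx+O(\ell^C)$, with
an integer $0\le j\le C\ell$.

By Cramer's rule, any $2N+1$ non-zero forms satisfy a non-trivial linear relation
whose non-zero coefficients are, up to sign, values of minors. The two largest terms
of this relation have comparable moduli. So the orders of two of the forms differ by
$jx+O(\ell^C)$, where $\abs j\le C\ell$. Take a maximal set of forms no two of which
are related in this way. It has at most $2N$ elements, with orders $y_i$, and every
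order is of the shape $y_i+jx+O(\ell^C)$.

For fixed $i$ consider the positive numbers among the $y_i+jx$ with
$\abs j\le C\ell$. All but the smallest are at least $x$ and lie within $C\ell x$ of
each other. So they lie in two intervals of the shape $[y,C\ell y]$. An order which
exceeds a large power of $\ell$ is within a factor $2$ of one of these numbers.
\end{proof}

\begin{cor}\label{cor:window}
Let the rotations be Diophantine, and let $A,J$ be positive integers. For every
sufficiently large integer $\ell_1$ there are integers $\ell_2,\dots,\ell_{J+1},n$
with
\[ \ell_{j+1}\ge\ell_j^2,\qquad \ell_{J+1}^2\le n\le e^{\ell_1}, \]
such that for $1\le j\le J$ every form of size $A\ell_j$ has modulus at least
$\exp(-\sqrt{\ell_{j+1}})$ or at most $\exp(-n^2)$.
\end{cor}

\begin{proof}
Measure the length of an interval $(x,y)$ by $\log\log y-\log\log x$. Start with
$y_1=e^{\ell_1}$. Given $(\ell_j,y_j)$, Lemma~\ref{lem:forms} shows that the orders of
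forms of size $A\ell_j$ in this interval are covered by boundedly many intervals of
bounded length. So there is a subinterval $(x,y_{j+1})$ free of such orders whose
length is at least a fixed fraction of that of $(\ell_j,y_j)$, minus a constant. Put
$\ell_{j+1}=\lceil x^2\rceil$. If $\ell_1$ is large, then $(\ell_{J+1},y_{J+1})$ is
still long, and we take $n=\lfloor\sqrt{y_{J+1}}\rfloor$.
\end{proof}

\section{Growth of the number of neighbourhoods}\label{sec:growth}

For a word $w$ let $d_w$ be the restriction to $B$ of the distance function of
$S_w^{-1}F$. In the supremum norm,
\begin{equation}\label{eq:cont}
 \norm{d_{wy}-d_{w'y}}\le\rho_y^{-1}\norm{d_w-d_{w'}}
\end{equation}
for every word $y$. Let $\Pi(n)$ be the least number of sets of diameter at most
$e^{-n}$ which cover $\{d_w\mid\abs w\le n\}$.

The \emph{patch} $\ca(w)$ is the family of those maps $g=S_{w_0w}^{-1}S_\sigma$ with
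$\sigma\in W_{\nu(w_0w)}$ for which $gF$ meets $B^*$. It contains the identity. The
ratios $\rho^{\nu(g)}$ of its members lie in $(\rho^k,1]$ and the sets $gO$ are
disjoint, so it has at most $N_0$ members, where $N_0$ is a constant. Inside $B^*$
the union of the sets $gF$ is $S_{w_0w}^{-1}F$. The prefix $w_0$ ensures that
$B^*\subset S_{w_0w}^{-1}O$.

Let $\ca$ be any finite family of similarities with such ratios, and let $y$ be a
word. The family $\ca y$ consists of those maps $S_y^{-1}gS_\sigma$, with $g\in\ca$
and $\sigma\in W_{\nu(y)-\nu(g)}$, whose image of $F$ meets $B^*$. We call them
\emph{descendants} of $g$, and $g$ their \emph{ancestor}. We have
$\ca(w)y=\ca(wy)$.

A \emph{displacement} of $\ca$ is a map $\delta:\ca\to\C$, and $\ca+\delta$ is the
family of the maps $g+\delta(g)$. It induces a displacement $\delta^y$ of $\ca y$,
which takes the value $L_y^{-1}\delta(g)$ on the descendants of $g$. Here $L_y$ is the
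linear part of $S_y$. We write $\ca\approx\ca'$ if the two families have the same
members $g$ with $gF\cap3B\ne\emptyset$, counted with multiplicity.

\begin{lem}\label{lem:transport}
If $\ca'\approx\ca+\delta$, the word $y$ is non-empty and $\norm\delta\le\rho_y$,
then $\ca'y\approx\ca y+\delta^y$.
\end{lem}

\begin{proof}
Since $S_yB^*\subset3B$, we have $\ca'y=(\ca+\delta)y$. Replacing $g$ by
$g+\delta(g)$ translates $S_y^{-1}gS_\sigma$ by $L_y^{-1}\delta(g)$, a vector of length
at most $1$. If the translated image of $F$ meets $3B$, then the original image meets
$B^*$.
\end{proof}

In a finite set $X\subset\C^{N_0}$ with the maximum norm, a point $x$ \emph{sees the
scale} $a\in\Z$ if $\rho^{a+1}<\norm{x-x'}\le\rho^a$ for some $x'\in X$.

\begin{lem}\label{lem:scales}
If every point of $X$ sees at most $r$ scales, then $X$ has at most $C^r$ points.
\end{lem}

\begin{proof}
Let $X$ have diameter $\delta>0$. Split it into $C$ parts of diameter less than
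$\rho\delta/2$. Every point is at distance at least $\delta/2$ from some point of $X$,
so it sees at most $r-1$ scales within its own part. Now use induction.
\end{proof}

\begin{thm}\label{thm:growth}
Suppose that the rotations are Diophantine, and that $F$ is linearly connected in
$O$ and has no straight side. Then
\[ \liminf_{n\to\infty}\tfrac1n\log\Pi(n)=0. \]
\end{thm}

\begin{proof}
Suppose that $\Pi(n)\ge e^{2\eta n}$ for some $\eta>0$ and all large $n$. We construct
a sliding family, contrary to Theorem~\ref{thm:slide}. The parameters are chosen in
the following order: a large constant $A$; small $\eps,\gamma>0$ depending on $\eta$;
an arbitrary integer $H\ge2$; a large $J$; and a large $\ell_1$. Take
$\ell_2,\dots,\ell_{J+1},n$ from Corollary~\ref{cor:window}, and put
$\mu_j=\lceil\eps\ell_j\rceil$.

\smallskip
\emph{Step 1: Reduced words.}
Call a word of length at most $n$ \emph{reduced} if it has no prefix $w$ for which
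a lexicographically smaller word $w'$ of the same length satisfies
$\norm{d_w-d_{w'}}\le e^{-n^2/2}$. Prefixes of reduced words are reduced. Every word
of length at most $n$ becomes reduced after at most $N^n$ replacements of prefixes.
By \eqref{eq:cont} this changes its function by at most
$N^n\rho^{-kn}e^{-n^2/2}<e^{-n}/2$. So there are at least $\Pi(n)$ reduced words, and
at least $e^{\eta n}$ of them have the same length $m\le n$.

\smallskip
\emph{Step 2: Types of blocks.}
Fix $j\le J$ and a reduced word $w$, and write $\ell=\ell_j$, $\mu=\mu_j$. A
\emph{block} after $w$ is a word $y$ of length $\ell$ such that $wy$ is reduced. Write
$y=y_1y_2$ with $\abs{y_2}=\mu$. Let $g_1=\mathrm{id},g_2,\dots,g_q$ be those members
of $\ca(wy_1)$ which have descendants in $\ca(wy)$. The \emph{type} of $y$ consists of
$y_2$, $L_{y_1}$, and for each $g_i$ the following data: its linear part, its ancestor
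in $\ca(w)$, and the words $\sigma$ which give its descendants in $\ca(wy)$. Words of
length $O(\ell)$ have only polynomially many linear parts. So there are at most
$C^\mu\ell^C$ types. Put $x(y)=(g_1(0),\dots,g_q(0))$, a bounded vector.

Let $y\ne y'$ have the same type. Then $L_y=L_{y'}$ and
\begin{equation}\label{eq:switch}
 \ca(wy')=\ca(wy)+\delta,
\end{equation}
where $\delta=L_{y_2}^{-1}(x_i(y')-x_i(y))$ on the descendants of $g_i$. Corresponding
members in \eqref{eq:switch} have the same ancestor in $\ca(w)$. The function $d_{wy}$
is the distance to the union of the sets $gF$ over those members of $\ca(wy)$ whose
defining word $\sigma$ begins with $w_0$. This property is determined by the ancestor.
Hence $\norm{d_{wy}-d_{wy'}}\le\norm\delta$, and since both words are reduced,
$\norm\delta>e^{-n^2/2}$.

Write $g_i=S_{y_1}^{-1}gS_\sigma$ and $g_i'=S_{y_1'}^{-1}gS_{\sigma'}$, and let $L_g$ be
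the linear part of the common ancestor $g$. Then
\[ L_{y_1}\bigl(x_i(y')-x_i(y)\bigr)
   =L_g\bigl(S_{\sigma'}(0)-S_\sigma(0)\bigr)-\bigl(S_{y_1'}(0)-S_{y_1}(0)\bigr). \]
The words on the right have length at most $k\ell$. The rotation of $g$ is a monomial
$\xi$ with exponents at most $Cn\le Ce^{\ell_1}$. So this is a form of size $A\ell$.
These forms cannot all have modulus at most $e^{-n^2}$, because
$\norm\delta>e^{-n^2/2}$. By Corollary~\ref{cor:window},
\begin{equation}\label{eq:sep}
 \norm{x(y)-x(y')}\ge\exp(-\sqrt{\ell_{j+1}}).
\end{equation}

Call $y$ \emph{rich} if $x(y)$ sees at least $4k\mu$ scales among the vectors of the
blocks of its type. By Lemma~\ref{lem:scales}, at most $C^\mu\ell^C$ blocks after $w$
are not rich. By \eqref{eq:sep}, a rich block sees at least $k\mu$ scales $a$ with
\begin{equation}\label{eq:range}
 2k\mu_j\le a\le C\sqrt{\ell_{j+1}}.
\end{equation}

\smallskip
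\emph{Step 3: A word with many rich blocks.}
For $j\le J$ and a residue $r$ modulo $\ell=\ell_j$, cut a reduced word of length $m$
at the positions congruent to $r$. This gives blocks and two end pieces. The number of
words with fewer than $\gamma n/\ell$ rich blocks is at most
\[ N^{2\ell}\,2^{n/\ell}\,N^{\gamma n}\,(C^{\mu}\ell^C)^{n/\ell}\le e^{\eta n/2}, \]
if $\eps,\gamma$ are small and $\ell_1$ is large. There are at most $Jn$ pairs $(j,r)$.
So we can fix a reduced word $w$ of length $m$ with at least $\gamma n/\ell_j$ rich
blocks for all $j$ and $r$.

Let $\ca_t$ be the patch, and $\nu_t$ the value of $\nu$, for the prefix of $w$ of
length $t$. We call $t$ a time. The \emph{pivot} of a block is the time between $y_1$
and $y_2$. A time $t$ is \emph{$j$-exceptional} if some member of $\ca_t$ has a
descendant at time $t+\mu_j$ but none at time $t+\mu_{j+1}$. By convention there are no
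descendants after time $m$. Each $t$ is $j$-exceptional for at most $N_0$ values of
$j$. So for at least $J/2$ values of $j$ there are at most $4N_0n/J$ exceptional times.
For each such $j$ choose $r$ such that at most $4N_0n/(J\ell_j)$ pivots are exceptional.
If $J\ge8N_0/\gamma$, this leaves at least $\gamma n/(2\ell_j)$ rich blocks with a
non-exceptional pivot. We call them \emph{usable}.

For a usable block with pivot $t$, and a scale $a$ in the range \eqref{eq:range} which
it sees, put $\kappa=\nu_t+a$. Since $a<\mu_{j+1}\le m-t$, we have
$1\le\kappa\le\nu_m\le kn$. The number of pairs of a usable block and such a scale is
at least $J\gamma\eps kn/4$. So one value $\kappa$ is obtained from at least
$J\gamma\eps/4$ usable blocks. For each of these blocks $y$ fix a block $y'$ of the same
type which realises the scale $a=\kappa-\nu_t$.

\smallskip
\emph{Step 4: Adding displacements.}
Let $\tau$ be the last time with $\rho^{\kappa-\nu_\tau}\le1/H$. Then
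$\rho^{\kappa-\nu_\tau}>\rho^k/H$. By \eqref{eq:range}, the pivot of a chosen block of
length $\ell_j$ satisfies $\frac32\mu_j\le\tau-t\le C\sqrt{\ell_{j+1}}$. So the block
lies between the times $\tau-C\sqrt{\ell_{j+1}}$ and $\tau-\mu_j/2$. These ranges are
disjoint for different $j$. Hence the chosen blocks are pairwise disjoint.

For a chosen block $y$ let $\delta_y$ be the displacement of $\ca_\tau$ induced by
\eqref{eq:switch}. It vanishes on the identity. At any time $t'$ between the end of the
block and $\tau$, the induced displacement has norm at most
\begin{equation}\label{eq:size}
 \rho^{\kappa-\nu_{t'}}\le\rho^{\nu_\tau-\nu_{t'}}/H.
\end{equation}
In particular $\norm{\delta_y}\le1/H$. Since the pivot is not exceptional, every $g_i$
has a descendant $g\in\ca_\tau$ which has a descendant at time $\tau+\mu_1$. Taking $i$
with $\abs{x_i(y')-x_i(y)}$ maximal, we find $g\in\ca_\tau$ with
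\begin{equation}\label{eq:moving}
 \abs{\delta_y(g)}\ge\rho^{k+1}/H,\qquad\dist(gF,F)\le C\rho^{\mu_1}\le1/H.
\end{equation}

If $J$ is large in terms of $H$, then among the vectors $H\delta_y$ there are $H$ which
lie within $1/H$ of one of them, say $v$. For $0\le i\le H$ take the prefix of $w$ of
length $\tau$, and replace $i$ of the corresponding blocks $y$ by their partners $y'$.
Call the result $w^{(i)}$. We follow this word from left to right and apply
Lemma~\ref{lem:transport}, which is permitted by \eqref{eq:size}. Since $y$ and $y'$
have the same linear part and the same ancestors, earlier displacements are transported
through $y'$ exactly as through $y$. By \eqref{eq:switch} each replacement adds its own
displacement. Thus
\begin{equation}\label{eq:progression}
 \ca(w^{(i)})\approx\ca_\tau+\sum_{y\text{ replaced}}\delta_y,
 \qquad\Bigl\|\sum_{y\text{ replaced}}\delta_y-\frac iHv\Bigr\|\le\frac1H.
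\end{equation}

\smallskip
\emph{Step 5: The limit.}
Let $H\to\infty$. Along a subsequence $\ca_\tau$ and $v$ converge to similarities
$g_1,\dots,g_q$ and vectors $v_1,\dots,v_q$ of length at most $1$. By \eqref{eq:moving}
we may number them so that $g_1=\mathrm{id}$, $v_1=0$, $v_2\ne0$, and $g_2F$ meets $F$.
Discard those $g_i$ for which $g_iF$ misses $2B$. By \eqref{eq:progression}, for every
$s\in[0,1]$ the sets $g_iO+sv_i$ are disjoint, and $\bigcup_i(g_iF+sv_i)$ agrees in $B$
with a limit of sets $S_{w_0w'}^{-1}F$. Let $X_v$ be the union of the $g_iF$ with
$v_i=v$. Then $X_v\in\ck$.

Since $F$ is linearly connected in $O$, condition (S1) holds for $s\in[0,1]$ and discs
in the interior of $B$. Condition (S2) holds for $s\in[0,1]$ and $\delta\le1$. Indeed,
fix $x_*\in F\cap O$. Given $y\in g_iF$, take $\sigma$ such that $g_iS_\sigma F$ contains
$y$ and has diameter between $c\delta$ and $\delta$. A disc of radius $c_0\delta$ around
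$x=g_iS_\sigma x_*$ lies in $g_iO$, and the other members never enter $g_iO+sv_i$.

The sets $X_0$ and $X_{v_2}$ have a common point in $F$. So by (S1), for a small
$s_0\in(0,1)$ two of the sets $X_v+s_0v$ have a common point $x_0$ in the interior of
$B$. The non-empty members of a limit of $(\lambda(X_v+s_0v-x_0))_v$, as
$\lambda\to\infty$, form a sliding family.
\end{proof}

\section{Oscillation}\label{sec:osc}

\begin{thm}\label{thm:main}
Let $F$ be the attractor of a planar lattice system with the open set condition and
$D<2$. If the rotations are Diophantine and $F$ has no straight side, then $F$ is not
Minkowski measurable.
\end{thm}

\begin{proof}
Suppose that $F$ is Minkowski measurable. By Theorem~\ref{thm:conn} it is linearly
connected in $O$.

First let $D=1$. Then $F$ contains a non-degenerate continuum of finite length, and hence
a rectifiable arc $\Gamma$. At almost every point of $\Gamma$ the arc has a tangent and
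the restriction of $\ch^1$ to $F\setminus\Gamma$ has density zero, see
\cite[Chapters~2 and 3]{Fa85}. Since $\ch^1(F\cap B(x,r))\ge cr$ for $x\in F$, the
magnifications of $F$ at such a point converge to the tangent. So $\ck$ contains a line,
contrary to Lemma~\ref{lem:exposed}.

Now let $D\ne1$. By Theorem~\ref{thm:growth} we can let $n$ run through a sequence along
which $\Pi=\Pi(n)=e^{o(n)}$. Put $T=n\Pi^2=e^{o(n)}$. Choose a finite set $P\subset K_n$
so dense that $d_P\le d_{K_n}+e^{-n}$, that $\abs{U_P-U_{K_n}}\le1$ on $[1,4]$, and that
$E(P)$ lies within $e^{-n}$ of $E(K_n)$. The last condition can be met by compactness. Put
\[ V=\rho^{nD}U_P,\qquad f_j=\rho^{nD}M_j\ge0. \]
By \eqref{eq:ode} and concavity, $\int_1^4f_1\le8V'(1)\le8V(1)\le C$.

Fix $s\in(0,1/2)$, and put $h=e^{-sn}$ and $\lambda=h^{1/3}$. We claim that for all
$u\in[1,3]$ outside a set of measure $o(1)$ the interval $I=[u,u+h]$ has the following
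properties.
\begin{enumerate}[(i)]
\item It contains no value of a $\lambda$-thick vertex, and no value of a corner with a
sharpness at least $T$.
\item The polygons of the $\lambda$-thin vertices with value in $I$ have total area at
most $\rho^{-nD}h^{1+\beta/6}$.
\item $\int_If_1\le Th$.
\end{enumerate}

Every point of value at most $4$ lies in a disc $\rho^{-n}S_wB$ with $w\in W_n$. Group
these words according to $\nu(w)$ and to the set of the optimal covering which contains
$d_w$. There are at most $k\Pi$ groups. Within a group the maps $S_w$ identify the discs
isometrically, and the resulting copies of $P$ form a family as in
Lemma~\ref{lem:special}, with $\delta=Ce^{-n}$. So (i) fails on a set of measure at most
\[ C\Pi\bigl(\lambda^{-2}(h+e^{-n}/\lambda)+T^{3/2}(h+T^{-2})\bigr)=o(1). \]
By Lemma~\ref{lem:thin}, all thin vertices with values in $[1,4]$ together contribute an
area of at most $C\rho^{-nD}h^{\beta/3}$. By Markov's inequality (ii) fails on a set of
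measure at most $Ch^{\beta/6}$, and (iii) on a set of measure at most $C/T$. This proves
the claim.

On such an interval $f_j\le T^{j-1}f_1$. By Lemma~\ref{lem:moments}(b) the jumps of
$f_1,f_3,f_5$ in $I$ have total size at most $CT^7h^{1+\beta/6}$. By \eqref{eq:ode} and
(iii), these three functions have variation at most $CT^7h$ on $I$, and they are bounded
by $2T^5$ there. Let $g$ be one of the functions $V,V',f_1,f_3$, and let $g'$ be its
derivative off the finite exceptional set. By \eqref{eq:ode}, $g'$ varies by at most
$CT^7h$ on $I$. Hence
\begin{equation}\label{eq:taylor}
 g'(u)=\frac{g(u+h)-g(u)}h+O(T^7h^{\beta/6})
\end{equation}
outside a subset of $[1,3]$ of measure $o(1)$.

For a fixed smooth function $\phi$ write $g\simeq\phi$ if there is $\gamma\in(0,1)$ such
that $\abs{g-\phi}\le e^{-\gamma n}$ outside a subset of $[1,3]$ of measure $o(1)$. Taking
$s=\gamma/2$ in \eqref{eq:taylor}, we see that $g\simeq\phi$ implies $g'\simeq\phi'$, for
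each of the four functions $g$. By Lemma~\ref{lem:rate} we have $V\simeq\cm u^{1-D/2}$.
Differentiating four times and using \eqref{eq:ode} gives
\begin{align*}
 f_1&=-2uV''\simeq\phi,\qquad\text{where }\phi(u)=\cm D(1-\tfrac D2)u^{-D/2}>0,\\
 f_3&=-f_1-2uf_1'\simeq(D-1)\phi,\\
 f_5&=-f_3-\tfrac23uf_3'\simeq(\tfrac D3-1)(D-1)\phi.
\end{align*}
For $D<1$ this contradicts $f_3\ge0$, and for $1<D<2$ it contradicts $f_5\ge0$.
\end{proof}

\section{Typical rotations}\label{sec:typical}

\begin{lem}\label{lem:noside}
Suppose that all $S_i$ preserve orientation and that no product
$\omega_w=\omega_{i_1}\cdots\omega_{i_m}$ with $m\ge1$ equals $1$. Then $F$ has no
straight side.
\end{lem}

\begin{proof}
Let $\Gamma$ be a straight side of length $l$, on a supporting line $L$ with outer normal
$e$. For large $n$, at most $Cl\rho^{-n}$ of the sets $S_wF$ with $w\in W_n$ meet $\Gamma$,
because the sets $S_wO$ are disjoint. Those which contain a subsegment of $\Gamma$ cover
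$\Gamma$, by Baire's theorem. So one of them meets $L$ in a set of diameter at least
$c\rho^n$. Hence $F$ has a straight side with outer normal $\omega_w^{-1}e$, and the edge of
the convex hull of $F$ with this normal has length at least $c$. The constant does not
depend on $\Gamma$, so the argument can be repeated indefinitely. The convex hull has only
finitely many edges of length at least $c$. So a normal occurs twice, and this gives a
product equal to $1$.
\end{proof}

We use Nazarov's form of Tur\'an's lemma \cite{Na}: there is an absolute constant $C$ such
that for distinct integers $n_1,\dots,n_m$ and every set $E\subset\T$ of positive normalised
measure $\abs E$,
\[ \sum_{j=1}^m\abs{c_j}\le\Bigl(\frac C{\abs E}\Bigr)^{m-1}
   \sup_{z\in E}\Bigl|\sum_{j=1}^mc_jz^{n_j}\Bigr|. \]

\begin{lem}\label{lem:ae}
Let $\zeta$ be a root of unity. For almost all $(z_1,\dots,z_p)\in\T^p$, any rotations
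$\omega_1,\dots,\omega_N$ in the group generated by $\zeta,z_1,\dots,z_p$ are Diophantine.
\end{lem}

\begin{proof}
There are countably many ways of expressing the $\omega_i$ by the generators. Fix one. A
linear combination as in Definition~\ref{def:dioph} is then a trigonometric polynomial $f$
on $\T^p$ with at most $m$ terms. Its coefficients lie in $\Z[\zeta]$ and all their
conjugates have modulus at most $me^m$. So the non-zero ones have modulus at least
$e^{-Cm}$. Suppose that $f$ does not vanish identically. Apply Nazarov's inequality on the
cosets of a circle subgroup on which the frequencies of $f$ remain distinct. This shows that
$\{\abs f<e^{-m^4}\}$ has measure at most $Ce^{-m^3}$. There are at most $e^{Cm^2}$
polynomials $f$ for each $m$. By the Borel--Cantelli lemma, almost every point lies in only
finitely many of these sets. The finitely many exceptions are absorbed by enlarging the
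constant in Definition~\ref{def:dioph}.
\end{proof}

\begin{thm}\label{thm:typical}
For every $N\ge2$ there is a null set $Z_N\subset\T^N$ with the following property. Let
$(\omega_1,\dots,\omega_N)\notin Z_N$, and let $\rho_i\in(0,1)$ and $b_i\in\C$ be such that
the maps $S_i(z)=\rho_i\omega_iz+b_i$ satisfy the open set condition and $D<2$. Then their
attractor is Minkowski measurable if and only if the system is non-lattice.
\end{thm}

\begin{proof}
Let $Z_N$ consist of the rotations which are not Diophantine or have a non-empty product
equal to $1$. It is a null set by Lemma~\ref{lem:ae}. In the lattice case apply
Lemma~\ref{lem:noside} and Theorem~\ref{thm:main}. The attractor of a non-lattice system
with the open set condition is always Minkowski measurable, by Gatzouras \cite{Ga}.
\end{proof}

\section{Examples}\label{sec:examples}

Theorem~\ref{thm:main} also applies when the rotations satisfy relations.

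\begin{exmp}
Let $S_i(z)=\rho^{k_i}\omega^{j_i}z+b_i$ with positive integers $j_i$ and $k_i$. This
includes the digit systems in a complex base. By Lemmas~\ref{lem:noside} and \ref{lem:ae}
there is one null set of $\omega\in\T$ outside which no such system with the open set
condition and $D<2$ has a Minkowski measurable attractor, whatever the number of maps and
the other parameters.
\end{exmp}

\begin{exmp}
The Koch curve with angle $\theta\in(0,\pi/2)$ is generated by four maps with rotations
$1,e^{i\theta},e^{-i\theta},1$ and ratio $1/(2+2\cos\theta)$. Here the ratio is a function
of the angle, so it is essential that the exceptional set does not depend on $\rho$. The
curve is an arc and every subarc contains a copy of the whole curve, so it contains no
segment. Hence it is not Minkowski measurable for almost all $\theta$, including all rational
multiples of $\pi$. The same holds for every self-similar arc, other than a segment, of a
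lattice system with the open set condition and rotations as in Lemma~\ref{lem:ae}.
\end{exmp}

\end{document}
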